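\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate,colonequals}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\an}{{\operatorname{an}}}
\newcommand{\Vbar}{\overline{V}}
\newcommand{\Nbar}{\overline{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\begin{document}

\title{Berkovich spaces embed in manifolds of twice their dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete nonarchimedean field with a countable dense subset,
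and let $V$ be a separated $K$-scheme of finite type and dimension $d\ge 2$.
For quasi-projective $V$, Hrushovski, Loeser, and Poonen embedded the
Berkovich space $V^{\an}$ in $\R^{2d+1}$.
We prove that for every $V$, the least dimension of a manifold containing
$V^{\an}$ is $2d$.
The manifold can be $\R^{2d}$ whenever $H^d(V^{\an},\Z)=0$,
as happens for projective space.
For $d\ge3$, we show that $V^{\an}$ embeds in $\R^{2d}$ if and only if the
van Kampen obstruction of a canonical finite complex in $V^{\an}$ vanishes.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Throughout, $K$ is a field that is complete for a nonarchimedean absolute value
(possibly trivial) and has a countable dense subset.
Let $V$ be a separated $K$-scheme of finite type and dimension $d$,
and let $V^{\an}$ be the topological space underlying its Berkovich
analytification~\cite{Ber90}.
An \defi{embedding} is a homeomorphism onto a subspace.
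Cohomology is sheaf cohomology, with coefficients in $\Z$ unless others are
shown, and PL stands for piecewise linear.

Hrushovski, Loeser, and Poonen \cite[Theorem~1.1]{HLP14} proved that $V^{\an}$
embeds in $\R^{2d+1}$ if $V$ is quasi-projective.
They also described the topology of curves in detail, so
\emph{we assume that $d\ge2$}.
We know of no later improvement of the bound $2d+1$,
even for projective space.
We find the optimal dimension, and we do not assume quasi-projectivity.

\begin{theorem}\label{T:main}\hfill
\begin{enumerate}[\upshape (a)]
\item The space $V^{\an}$ embeds in a connected sum of finitely many copies of
$\Sph^d\times\Sph^d$, and hence in a compact hypersurface of $\R^{2d+1}$.
\item It embeds in no manifold of dimension less than $2d$.
\item If $H^d(V^{\an})=0$, then $V^{\an}$ embeds in $\R^{2d}$.
\end{enumerate}
\end{theorem}

Let $e(V)$ be the least $n$ such that $V^{\an}$ embeds in $\R^n$.
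By Theorem~\ref{T:main}, $e(V)$ is $2d$ or $2d+1$.
The next theorem concerns the choice between these values.

\begin{theorem}\label{T:core}
The space $V^{\an}$ contains a finite simplicial complex $\Delta$,
empty or of pure dimension $d$, with the following properties.
\begin{enumerate}[\upshape (a)]
\item Suppose that $d\ge3$.
Then $\Delta$ is the smallest closed subset $S\subseteq V^{\an}$ such that
$H^d(V^{\an})\to H^d(S)$ is injective, and the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item $V^{\an}$ embeds in $\R^{2d}$.
\item $\Delta$ embeds in $\R^{2d}$.
\item The van Kampen obstruction of $\Delta$ vanishes.
\end{enumerate}
\item Suppose that $d=2$.
Then each edge of $\Delta$ lies in at least two triangles,
and $V^{\an}$ embeds in every connected PL $4$-manifold in which $\Delta$
has a PL embedding.
\end{enumerate}
\end{theorem}

We call $\Delta$ the \defi{core}.
For $d\ge3$ it lies in every deformation retract $S$ of $V^{\an}$,
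so $V^{\an}$ embeds in $\R^{2d}$ if and only if $S$ does.
For example, $S$ may be the dual complex of a strictly semistable model
of a proper $V$.

\begin{remark}
If $V$ is smooth and proper with good reduction, then the components of
$V^{\an}$ are contractible \cite[Theorem~5.2]{Ber99}, so $e(V)=2d$.
In particular, $e(\PP^d_K)=e(\Aff^d_K)=2d$:
the Berkovich projective plane over $\C_p$ embeds in $\R^4$ and not in $\R^3$.
On the other hand, for each $d$ and each nontrivially valued $K$,
there is a smooth projective $V$ with $e(V)=2d+1$
(Proposition~\ref{P:sharp}).
\end{remark}

\begin{remark}
The remaining hypotheses cannot be dropped.
If $V$ is not separated, then $V^{\an}$ is not Hausdorff.
For the countable dense subset, see \cite[Remark~1.2]{HLP14}.
\end{remark}

\begin{remark}\label{R:gap}
For $d=2$ we fall short of a necessary and sufficient condition for $e(V)=4$.
It is necessary that $\Delta$ embed in $\R^4$,
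and it is sufficient that it have an embedding that is PL for some PL structure
on a connected neighborhood of the image.
We do not know whether an arbitrary topological embedding of $\Delta$ suffices.
The vanishing of the van Kampen obstruction does not (Warning~\ref{W:FKT}).
\end{remark}

Here is the idea of the proofs.
Following \cite{HLP14}, we use the retractions of Hrushovski and
Loeser~\cite{HL16} to place $V^{\an}$ in an inverse limit of polyhedra $P_n$,
and we approximate each composition $P_{n+1}\to P_n\hookrightarrow M$
by an embedding.
When $\dim M=2d$, general position leaves double points,
and these must be removed by arbitrarily small moves.
We arrange that one of the two sheets at each double point lies in a part of
$P_{n+1}$ that has small image in $P_n$ and no compactly supported cohomology.
For $d\ge3$, the Whitney trick then applies.
For $d=2$, we need a collapse instead, and we obtain it by fibering $V$ in curves.
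Each step changes the polyhedron over only one affine chart,
which is why quasi-projectivity is not needed.

Sections \ref{S:double points} and~\ref{S:limits} contain the topological part
of the argument.
Sections \ref{S:retractions} and~\ref{S:projections} construct the inverse system,
and Section~\ref{S:embeddings} constructs the core and the embeddings.
Section~\ref{S:lower bounds} proves the lower bounds.
Section~\ref{S:surfaces} completes the proof of Theorem~\ref{T:main} for
surfaces and compares their cores with the skeleta of semistable models.

\section{Removing double points}\label{S:double points}

Let $M$ be a PL manifold of dimension $2d$ without boundary,
equipped with a complete metric.
Let $Q$ be a finite simplicial complex of dimension at most $d$.
Simplices are open unless we say otherwise.
A PL map $g\colon Q\to M$ is \defi{generic} if it is injective except for
finitely many disjoint \defi{double pairs} $\{x,y\}$,
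where $x$ and $y$ lie in $d$-simplices and the two sheets cross transversely
at $g(x)=g(y)$.
By general position \cite[Chapter~5]{RS72}, a continuous map $Q\to M$ that is
a PL embedding on a subcomplex $E$ is a uniform limit of generic maps agreeing
with it on $E$.

Let $Y\subseteq Q$ be an open union of simplices.
Call a $d$-simplex $\sigma\subseteq Y$ \defi{removable in $Y$} if
\begin{itemize}
\item $d\ge3$ and $H^d_c(\sigma)\to H^d_c(Y)$ is zero;
that is, the dual cochain $\sigma^*$ is the coboundary of a cochain supported
on simplices of $Y$; or
\item $d=2$ and there are distinct triangles $\sigma_1,\dots,\sigma_k=\sigma$
such that each $\sigma_i$ has an edge $\phi_i\subseteq Y$ whose other adjacent
triangles are among $\sigma_1,\dots,\sigma_{i-1}$.
\end{itemize}

\begin{lemma}\label{L:remove}
Let $g\colon Q\to M$ be a generic map that is injective on a subcomplex $E$.
Let $Y_1,\dots,Y_m$ be open unions of simplices such that every $d$-simplex
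outside $E$ is removable in some $Y_j$.
Let $\Omega_j\supseteq g(Y_j)$ be open subsets of $M$,
connected and simply connected if $d\ge3$.
Then there is a PL embedding $g'\colon Q\to M$ such that for each $x$,
either $g'(x)=g(x)$ or some $\Omega_j$ contains both points.
\end{lemma}

\begin{proof}
Name the double pairs $\{x_l,y_l\}$ so that $x_l\notin E$,
and choose $j(l)$ such that the simplex containing $x_l$ is removable
in $Y_{j(l)}$.
Choose disjoint closed PL $d$-balls $D_l$ around the $y_l$,
each lying in a $d$-simplex and containing no other point of a double pair,
with $g(D_l)\subseteq\Omega_{j(l)}$.
For a $d$-simplex $\tau$, let $\tau^\circ\colonequals\tau-\bigcup D_l$;
this is connected since $d\ge2$.
For each $l$ in turn, we will change $g$ on the interior of $D_l$,
keeping $g|_{D_l}$ a PL embedding into $\Omega_{j(l)}$,
until $g(D_l)$ misses $g(Q-D_l)$.
This will prove the lemma.
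Fix $l$, write $D,Y,\Omega$ for $D_l,Y_{j(l)},\Omega_{j(l)}$,
and let $\sigma$ be the simplex containing $x_l$.

Let $\phi\subseteq Y$ be a $(d-1)$-simplex.
Near a general point of $g(\phi)$, the manifold is $\R^{d-1}\times\R^{d+1}$,
and $g(Q)$ is the product of $\R^{d-1}$ with a union of rays,
one for each $d$-simplex $\tau$ adjacent to $\phi$.
Call a small $d$-sphere about the origin of $\{0\}\times\R^{d+1}$
a \defi{linking sphere} of $\phi$.
It lies in $\Omega$, and it meets $g(Q)$ in one transverse point of
$g(\tau^\circ)$ for each such $\tau$.
For a suitable orientation, the signs of these points are the coefficients of
the coboundary of $\phi^*$.
Each such $\tau$ lies in $Y$, so $g(\tau^\circ)\subseteq\Omega$.

Suppose that $d=2$, and let $\sigma_i,\phi_i$ be as in the definition of
removable.
Let $z$ be a point of $g(D)\cap g(\sigma_i^\circ)$.
Choose a linking sphere of $\phi_i$, meeting $g(\sigma_i^\circ)$ at $z'$.
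Join $z$ to $z'$ by an arc in $g(\sigma_i^\circ)$ avoiding the other double
points and the finitely many points where this surface is not locally flat.
Delete small disks around $z$ in $g(D)$ and around $z'$ in the sphere,
and join their boundaries by the tube of small normal circles to
$g(\sigma_i^\circ)$ along the arc.
This replaces $g(D)$ by its connected sum with a sphere,
which is again an embedded disk in $\Omega$.
The point $z$ has disappeared, and the new intersection points lie on the
$g(\sigma_{i'}^\circ)$ with $i'<i$.
Doing this for all the points with $i=k$, then $i=k-1$, and so on,
removes every intersection.

Suppose that $d\ge3$.
The cochain of intersection numbers $\tau\mapsto g(D)\cdot g(\tau^\circ)$
is $\pm\sigma^*$.
Since $\sigma$ is removable in $Y$, we can make this cochain zero by joining
$g(D)$ to finitely many disjoint oriented linking spheres,
using thin tubes along arcs in $\Omega$ that otherwise miss $g(Q)$ and the spheres.
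The intersections of $g(D)$ with each $g(\tau^\circ)$ now come in pairs of
opposite sign, and they occur only for $\tau\subseteq Y$.
Join the two points of a pair by an arc in $g(D)$ and an arc in $g(\tau^\circ)$,
avoiding the other double points.
The resulting loop bounds a disk in $\Omega$.
Since $2+d<2d$, we may assume that this disk is embedded and that its interior
misses $g(Q)$.
The Whitney move across it \cite[Chapter~5]{RS72},
applied to $g(D)$, removes the pair and creates no new intersections.
\end{proof}

\begin{remark}
The moves used here are classical.
For $d\ge3$ they are those of van Kampen, Shapiro, and Wu
\cite{vK33,Sha57,Wu65}; see \cite{FKT94} for an account.
The tubing used for $d=2$ is known as the Norman trick.
\end{remark}

\section{Inverse limits of semialgebraic sets}\label{S:limits}

Semialgebraic sets are real, and their triangulations are semialgebraic.
We will use Hardt's theorem \cite[Theorem~9.3.2]{BCR98}:
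a continuous semialgebraic map is a product over each cell of some
stratification of its target, compatibly with finitely many given
semialgebraic subsets of its source.

\subsection{Negligible sets}

A nonempty semialgebraic set of pure dimension~$2$ is \defi{borderless} if all
but finitely many of its points have an open neighborhood homeomorphic to
a union of two or more half-planes glued along their boundary line.
A locally compact semialgebraic set $Y$ of dimension at most $d$
is \defi{negligible} if
\begin{itemize}
\item $d\ge3$ and $H^d_c(Y)=0$; or
\item $d=2$ and no closed subset of $Y$ is borderless.
\end{itemize}

\begin{lemma}\label{L:negligible}
Let $Q$ be a triangulated compact semialgebraic set of dimension at most $d$,
and let $Y'$ be an open union of simplices.
If a $d$-simplex $\sigma$ meets a negligible open subset $Y\subseteq Y'$,
then $\sigma$ is removable in $Y'$.
\end{lemma}

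\begin{proof}
If $d\ge3$, then $H^d_c(\sigma\cap Y)\to H^d_c(\sigma)$ is surjective,
and its composition with the map to $H^d_c(Y')$ factors through $H^d_c(Y)=0$.
If $d=2$, then no edge in $Y'$ is adjacent to exactly one triangle that is not
removable in $Y'$, since we could concatenate the sequences for the other
adjacent triangles.
Hence the closure of the union of the nonremovable triangles of $Y'$ meets $Y$
in a set that is empty or borderless, and so empty.
\end{proof}

\begin{lemma}\label{L:section}
Let $\rho\colon W\to T$ be a proper continuous semialgebraic map between
locally compact semialgebraic sets of dimension at most $d$.
Suppose that $\rho$ has acyclic fibers and a continuous semialgebraic section $s$.
If $d=2$, suppose also that no fiber contains a compact borderless set.
Then $W-s(T)$ is negligible.
\end{lemma}

\begin{proof}
By the Vietoris--Begle theorem, $\rho^*\colon H^*_c(T)\to H^*_c(W)$ is an
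isomorphism.
Hence so is restriction to the closed set $s(T)$, and $H^*_c(W-s(T))=0$.
This settles the case $d\ge3$.

Let $d=2$, and suppose that $Z$ is a closed borderless subset of $W-s(T)$.
Stratify $T$ so that $(W,s(T),Z)$ is a product over each cell.
Over a $2$-cell, the fibers are finite and connected, so they lie in $s(T)$.
Therefore the part of $Z$ over a $1$-cell $I$ is open in $Z$.
It has the form $I\times Z_c$, where $c\in I$, the fiber $\rho^{-1}(c)$ is a
finite tree, and $Z_c$ is closed in $\rho^{-1}(c)-\{s(c)\}$.
If $Z_c$ were nonempty, a point of $Z_c$ farthest from $s(c)$ in the tree would
be an isolated point or an endpoint of $Z_c$, and $Z$ would not be borderless.
Thus $\rho(Z)$ is finite.
For $c\in\rho(Z)$, the set $Z\cap\rho^{-1}(c)$ is then borderless,
and so is its compact closure, which has at most one more point.
This contradicts the hypothesis.
\end{proof}

\subsection{Thin maps}

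Let $r\colon Q\to P$ be a continuous semialgebraic surjection between compact
semialgebraic sets of dimension at most $d$.
Call $r$ \defi{thin} if each point of $P$ has arbitrarily small open
neighborhoods $B$ for which there is a negligible open set
$Y\subseteq r^{-1}(B)$ such that $r$ is injective on $r^{-1}(B)-Y$.
Call a map $P\to M$ PL if it is PL for some triangulation of $P$.
The next lemma reconciles different triangulations.

\begin{lemma}\label{L:straighten}
Let $E\subseteq Q$ be compact semialgebraic sets,
and let $Y_1,\dots,Y_m\subseteq Q$ be semialgebraic.
Let $\iota$ be a semialgebraic embedding of $E$ in a finite simplicial complex
$L\subseteq\R^n$, and let $\epsilon>0$.
Then there are a triangulation of $Q$ in which $E$ and the $Y_j$ are unions of
simplices, and an embedding $E\to L$ within $\epsilon$ of $\iota$
that is PL for this triangulation.
\end{lemma}

\begin{proof}
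We use the normal triangulation theorem \cite{Bar10}:
given finitely many semialgebraic subsets of a finite simplicial complex,
some semialgebraic self-homeomorphism of the complex preserves every simplex
and carries these subsets to unions of simplices of a subdivision.
If we first subdivide finely, the homeomorphism is close to the identity.

We may assume that $E\ne\emptyset$ and, applying the theorem to $L$,
that $\iota(E)$ is a polyhedron.
Extend $\iota$ to a continuous semialgebraic map $\tilde\iota\colon Q\to\R^n$,
and let $\delta(x)$ be the distance from $x$ to $E$.
Replace $Q$ by its image under the embedding
$x\mapsto(\tilde\iota(x),\delta(x),\delta(x)x)$.
Now $E$ is a polyhedron and $\iota$ is linear.
Apply the theorem to $Q$ and the $Y_j$, inside a finely triangulated cube
having $E$ as a subcomplex.
The resulting homeomorphism $\psi$ triangulates $Q$ and satisfies $\psi(E)=E$.
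The required embedding is $\iota\circ\psi|_E$.
\end{proof}

\begin{lemma}\label{L:approximate}
If $r\colon Q\to P$ is thin and $f\colon P\to M$ is a PL embedding,
then $f\circ r$ is a uniform limit of PL embeddings.
\end{lemma}

\begin{proof}
Let $\epsilon>0$.
Cover $P$ by finitely many sets $B_j$ as in the definition of thin,
with corresponding negligible sets $Y_j$,
such that $f(\overline{B}_j)$ lies in an open $2d$-cell $\Omega_j$
of diameter less than $\epsilon$.
Let $E\colonequals Q-\bigcup Y_j$.
Then $r$ is injective on $E$, because $E\cap r^{-1}(B_j)$ misses $Y_j$.

Lemma~\ref{L:straighten}, applied to $r|_E$, yields a triangulation of $Q$
compatible with the $Y_j$ and a PL embedding $E\to M$ as close as we wish to
$f\circ r|_E$.
Since $M$ is a Euclidean neighborhood retract, this embedding extends to a map
$Q\to M$ close to $f\circ r$.
By general position we obtain a generic map $g$, within $\epsilon$ of $f\circ r$
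and injective on $E$, with $g(Y_j)\subseteq\Omega_j$ for all $j$.
Each $d$-simplex outside $E$ lies in some $Y_j$,
and is removable there by Lemma~\ref{L:negligible}.
Lemma~\ref{L:remove} gives a PL embedding within $2\epsilon$ of $f\circ r$.
\end{proof}

\begin{proposition}\label{P:limit}
Let $P_0\leftarrow P_1\leftarrow\cdots$ be a sequence of thin maps.
If $P_0$ has a PL embedding in $M$, then $\varprojlim P_n$ embeds in $M$.
\end{proposition}

\begin{proof}
Given Lemma~\ref{L:approximate}, this is the limiting argument of
\cite[Proposition~3.1]{HLP14}.
Metrize $P_\infty\colonequals\varprojlim P_n$.
There are numbers $\delta_n\to0$ such that the fibers of
$q_n\colon P_\infty\to P_n$ have diameter less than $\delta_n$.
In the complete metric space of continuous maps $P_\infty\to M$,
those whose fibers all have diameter less than $\delta_n$ form an open set $G_n$.
If $f_n\colon P_n\to M$ is an embedding, then $f_n\circ q_n\in G_n$.
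By Lemma~\ref{L:approximate}, we can choose inductively PL embeddings $f_n$
and nested closed balls centered at $f_n\circ q_n$ and contained in $G_n$,
with positive radii tending to $0$.
The map common to all these balls is injective, so it is an embedding.
\end{proof}

\begin{remark}
Some hypothesis on the maps is needed.
Melikhov and Shchepin \cite[Example~2.12]{MS06} give a locally contractible
limit of $d$-dimensional polyhedra such that each polyhedron embeds in $\R^{2d}$
but the limit does not.
They also prove that for $d\ge4$, a $d$-dimensional compact metrizable space $X$
embeds in $\R^{2d}$ if $H^d(X)=0$ and $H^{d+1}(X,X-\{x\})=0$ for all $x$
\cite[Theorem~1.4]{MS06}.
This is the closest precedent for Theorem~\ref{T:main}(c),
and it suggests another route to that statement for proper $V$ with $d\ge4$.
We do not use it.
\end{remark}

\section{Retractions of Berkovich spaces}\label{S:retractions}

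\subsection{Dimension}

The space $V^{\an}$ is locally compact, separable, metrizable, and of topological
dimension at most $\dim V$:
apply \cite{Ber90} and \cite{HLP14} to a finite affine cover.
The same holds for curves.
If $X$ is any such space, of dimension at most $n$,
then $H^{n+1}_c$ vanishes on its open subsets, so
\begin{equation}\label{E:surjective}
H^n_c(O)\to H^n_c(Z)\text{ is surjective for $O$ open in $X$ and $Z$ closed in $O$.}
\end{equation}

\begin{lemma}\label{L:stable}
For such an $X$, let $D\subseteq X$ be a closed $n$-ball or an $n$-sphere,
and let $x\in D$.
Let $(g_\tau\colon D\to X)_{\tau\in[0,1]}$ be a homotopy starting at the
inclusion, with $x\notin g_\tau(\partial D)$ for all $\tau$.
Then $x\in g_1(D)$.
\end{lemma}

\begin{proof}
Otherwise some open $O\ni x$ misses $g_1(D)$ and every $g_\tau(\partial D)$.
The map $g_\tau^*\colon H^n_c(O)\to H^n(D,\partial D)=\Z$ is independent of $\tau$.
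It is zero for $\tau=1$, but surjective for $\tau=0$ by~\eqref{E:surjective}.
\end{proof}

\subsection{Tame maps}

Call a map $u\colon V^{\an}\to\R^k$ \defi{tame} if on each affine open $U$
it is a semialgebraic function of $|f_1|,\dots,|f_n|$ for some $f_i\in\OO(U)$.
Continuity is not required.
A tame map on an open subscheme remains tame when extended by zero,
and we make such extensions without comment.

\begin{lemma}\label{L:tame}
The image of a tame map is semialgebraic, of dimension at most $\dim V$.
\end{lemma}

\begin{proof}
After stratifying $V$, it suffices to treat $(|f_1|,\dots,|f_n|)$ for invertible
functions $f_i$ on an integral affine scheme.
By the Bieri--Groves theorem \cite{BG84}, the logarithm of the image is a finite
union of polyhedra with rational slopes, of dimension at most $\dim V$.
The exponential of such a polyhedron is semialgebraic.
\end{proof}

Consequently, if a tame map $v$ is constant on the fibers of a tame map $u$
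over a semialgebraic set, then the induced map is semialgebraic:
its graph is read off from the image of $(u,v)$.

\subsection{The theorem of Hrushovski and Loeser}

\begin{theorem}[\cite{HL16}]\label{T:HL}
Let $U$ be an affine $K$-scheme of finite type, and let $u$ be a tame map on
$U^{\an}$.
There are a homotopy $(h_\tau)_{\tau\in[0,1]}$ from the identity of $U^{\an}$
to a map $\pi$, and a proper continuous tame map $a\colon U^{\an}\to\R^k$,
such that
\begin{enumerate}[\upshape (i)]
\item $\pi\circ h_\tau=\pi$ and $u\circ h_\tau=u$ for all $\tau$;
\item $a$ and $\pi$ have the same fibers;
\item $v\circ\pi$ is tame for every tame $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
We only have to translate.
Over the base $(K,\R)$, \cite[Theorem~11.1.1]{HL16} gives a definable deformation
retraction of the stable completion of $U$ that satisfies $\pi\circ h_\tau=\pi$
and preserves any finite list of functions $|f_i|$.
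Its image is definably homeomorphic to a definable subset of $\Gamma_\infty^w$,
where $\Gamma$ is the value group and $w$ is a finite definable set.
Let the list contain functions defining $u$ and generators of $\OO(U)$.
By \cite[Sections 14.1--14.2]{HL16}, the homotopy descends to $U^{\an}$,
and in multiplicative notation $\pi(U^{\an})$ embeds in $[0,\infty)^w/G$,
where $G$ is the group of Galois permutations of $w$.
This gives~(i).

By quantifier elimination, $(K,\R)$-definable functions $U\to\Gamma_\infty$
induce tame functions.
This applies to each $|f|\circ\pi$, which gives~(iii).
After ordering $w$, it applies also to the lexicographically least member of the
$G$-orbit attached to $\pi(x)$.
Let the coordinates of $a(x)$ be the values on this orbit of generators of the
ring of $G$-invariant real polynomials, followed by the $|f_i(x)|$.
The former give~(ii), and the latter make $a$ proper.
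\end{proof}

We call $\pi$ a \defi{retraction preserving $u$}.
Its fibers are compact and contractible.
Its image is closed and fixed pointwise by $\pi$,
and we identify this image via $a$ with a closed semialgebraic subset of $\R^k$.

\subsection{Borderless subsets of surfaces}

A contractible $2$-complex can be borderless, as the dunce hat is.
The next lemma will keep such complexes out of our fibers.

\begin{lemma}\label{L:xi}
Let $U$ be an affine $K$-scheme of finite type with $\dim U\le2$.
There is a tame map $\xi$ on $U^{\an}$ with the following property.
If $Z$ is a compact borderless set, and $j\colon Z\to U^{\an}$ is an embedding
such that $v\circ j$ is semialgebraic for every tame $v$,
then $\xi\circ j$ is not constant.
\end{lemma}

\begin{proof}
By Noether normalization, there is a morphism $t\colon U\to\Aff^1_K$ with fibers
of dimension at most~$1$.
The retraction used in the proof of Theorem~\ref{T:HL}, the finite set $w$,
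and the embedding in $\Gamma_\infty^w$ can be chosen for all the fibers of $t$
in a uniformly definable way \cite[Section~11.7]{HL16}.
To define $\xi(x)$, retract $x$ within its fiber, and list the coordinates of the
result in increasing order, padding the list to a fixed length.
This is a $(K,\R)$-definable function, so $\xi$ is tame.
For $y\in(\Aff^1_K)^{\an}$, the fiber $t^{-1}(y)\subseteq U^{\an}$ is the
analytification of a scheme of dimension at most~$1$ over $\mathcal{H}(y)$,
and $\xi$ is finite-to-one on a deformation retract of it.
By Lemma~\ref{L:stable} with $n=1$, this retract contains every circle
in $t^{-1}(y)$.
So it suffices to find a circle in $Z$ on which $t\circ j$ is constant.

We may assume that $Z$ is connected.
Since $\dim Z=2$, the map $t\circ j$ is not constant,
so $|q(t)|\circ j$ is nonconstant for some polynomial $q$ over $K$.
Its image is an interval.
Since $|K^\times|$ is countable, we can choose $c>0$ in the interior of this
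interval such that no positive power of $c$ lies in $|K^\times|$
and such that $|q(t)|\circ j$ is a product over a neighborhood of $c$.
As $Z$ is borderless, the level set at $c$ is a finite graph with no vertex of
degree $0$ or~$1$.
Hence it contains a circle.
Only one point of $(\Aff^1_K)^{\an}$ gives the coordinate the absolute value $c$,
and $q$ is a finite morphism, so the set $\{|q|=c\}$ is finite.
Thus $t\circ j$ is constant on the circle.
\end{proof}

\section{Semialgebraic quotients of Berkovich spaces}\label{S:projections}

By Nagata's theorem, $V$ is a dense open subscheme of a proper $K$-scheme $\Vbar$.
Fix an affine open cover $U_1,\dots,U_m$ of $\Vbar$.
If $d=2$, fix maps $\xi_i$ on $U_i^{\an}$ as in Lemma~\ref{L:xi}.
From now on, a retraction of $U_i^{\an}$ is required to preserve the
characteristic function of $V^{\an}$, and also $\xi_i$ if $d=2$.

Let $X$ be $V^{\an}$ or $\Vbar^{\an}$.
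A \defi{projection} is a proper continuous tame surjection $p\colon X\to N$
onto a locally compact semialgebraic set.
Say that $p$ is \defi{regular at $b\in N$} if there are an open neighborhood
$B_0$ of $b$ and a retraction $\pi$ of some $U_i^{\an}\supseteq p^{-1}(B_0)$
such that $p^{-1}(b)$ is a fiber of $\pi$
and $\pi$ is constant on each fiber of $p$ over $B_0$.
If this holds for all $b$, call $p$ \defi{regular};
then its fibers are contractible.

Projections can be improved one chart at a time.
Let $A\subseteq N$ be an open semialgebraic set whose closure $\overline{A}$
in $N$ is compact and satisfies $p^{-1}(\overline{A})\subseteq U_i^{\an}$.
Choose a continuous semialgebraic function $\psi\ge0$ on $N$ that is positive
exactly on $A$.
Choose a retraction $\pi'$ of $U_i^{\an}$ preserving $p$,
with associated map $a'$.
Then
\[
	p'\colonequals\bigl(p,\ (\psi\circ p)\,a'\bigr)\colon X\to N'
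\]
is a projection onto its image $N'$, called a \defi{refinement of $p$ over $A$}.
Its fibers over $A$ are those of $\pi'$, and its other fibers are those of $p$.
Hence $p'$ is regular at every point above $A$,
and above every point at which $p$ is regular.

\begin{lemma}\label{L:local}
Let $p\colon X\to N$ be regular.
Let $p'\colon X\to N'$ be $p$ or a refinement of $p$,
and let $r\colon N'\to N$ be the natural map.
Each $b\in N$ has arbitrarily small open neighborhoods $B$ such that,
for some retraction $\pi$ and some open subset $T$ of its image,
\begin{enumerate}[\upshape (i)]
\item $p^{-1}(B)=\pi^{-1}(T)$, and $\pi$ is constant on the fibers of $p$ over $B$;
\item $p|_T\colon T\to B$ and $p'|_T\colon T\to r^{-1}(B)$ are closed embeddings;
\item $r^{-1}(B)-p'(T)$ is negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_0$, $U_i$, $\pi$ be as in the definition of regularity,
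and write $F\colonequals p^{-1}(b)=\pi^{-1}(z)$.
Let $T$ be a small open ball about $z$ in the image of $\pi$.
Since $\pi$ is proper, the sets $\pi^{-1}(T)$ form a basis of neighborhoods of $F$.
So we may assume that $\pi^{-1}(T)\subseteq p^{-1}(B_0)$.
Then $\pi^{-1}(T)$ is a union of fibers of $p$, which gives~(i).

Let $W\colonequals r^{-1}(B)$.
Then $\pi$ induces a proper continuous map $\rho\colon W\to T$ with section $p'|_T$.
The same applies with $p$ in place of $p'$, which gives~(ii).
The set $W$, the map $\rho$, and the section are semialgebraic,
by Lemma~\ref{L:tame} and Theorem~\ref{T:HL}(iii).
Each fiber of $\rho$ is the image of a compact contractible fiber of $\pi$ under
the map $p'$, whose fibers are contractible.
Hence it is acyclic, by the Vietoris--Begle theorem.
If $d\ge3$, then (iii) follows from Lemma~\ref{L:section}.

If $d=2$, we must also exclude compact borderless subsets of the fibers of $\rho$.
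Only finitely many fibers have dimension~$2$,
so after shrinking $T$ we need only consider $\rho^{-1}(z)=r^{-1}(b)$.
This is a point unless $p'$ is a refinement over a set $A\ni b$,
made with some retraction $\pi'$.
In that case $p'$ maps the compact set $\pi'(F)\subseteq F$ bijectively onto
$r^{-1}(b)$.
The inverse $j$ is an embedding with $j\circ p'=\pi'$ on $F$,
so $v\circ j$ is semialgebraic for every tame $v$.
Since $F$ is a fiber of $\pi$, the map $\xi_i\circ j$ is constant.
By Lemma~\ref{L:xi}, $r^{-1}(b)$ contains no compact borderless set.
\end{proof}

\begin{proposition}\label{P:structure}
There is a regular projection $p\colon V^{\an}\to N$ with $N$ bounded,
whose image has closure $P\colonequals\Nbar$ with the following properties.
\begin{enumerate}[\upshape (a)]
\item The set $\partial N\colonequals P-N$ has a semialgebraic open collar
$\partial N\times[0,1)$ in $P$.
\item The space $V^{\an}$ embeds in the limit of a sequence of thin maps
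$P=P_0\leftarrow P_1\leftarrow\cdots$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose finitely many generators $x_{ij}$ of $\OO(U_i)$.
For $R>0$, the function $\theta_i\colonequals\max(0,R-\max_j|x_{ij}|)$ has
compact support in $U_i^{\an}$, so it is continuous on $\Vbar^{\an}$.
By compactness, the sets $\{\theta_i>1\}$ cover $\Vbar^{\an}$ if $R$ is large.
Refine the projection $(\theta_1,\dots,\theta_m)$ successively over the sets
$\{\theta_i>1\}$.
The result is a regular projection of $\Vbar^{\an}$.
Each of its fibers lies in $V^{\an}$ or misses it,
so it restricts to a regular projection $p\colon V^{\an}\to N$.

Let $\lambda\ge0$ be a continuous semialgebraic function on the image of
$\Vbar^{\an}$ that is positive exactly on $N$.
By Hardt's theorem, $\lambda$ is a product over $(0,2\epsilon]$ for small $\epsilon$.
So $N$ is semialgebraically homeomorphic to $\{\lambda>\epsilon\}$,
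whose closure has the required collar.
Compose $p$ with this homeomorphism.

(b) Cover $N$ by countably many open semialgebraic sets $A_k$ with compact
closure in $N$, such that $p^{-1}(\overline{A}_k)\subseteq U_{i(k)}^{\an}$.
Since $K$ has a countable dense subset, there are countably many
$f_{kl}\in\OO(U_{i(k)})$ whose absolute values separate the points of
$U_{i(k)}^{\an}$.
Enumerate the pairs $(k,l)$.
Starting from $p_0=p$, let $p_{n+1}\colon V^{\an}\to N_{n+1}$ be a refinement of
$p_n$ over the preimage of $A_k$ in $N_n$,
made with a retraction preserving $|f_{kl}|$, where $(k,l)$ is the $n$th pair.
The $p_n$ are regular and together separate points.
The map $V^{\an}\to\varprojlim N_n$ is therefore injective.
It is proper because $p_0$ is, so it is an embedding.

Let $P_n\colonequals\Nbar_n$; its dimension is at most $d$ by Lemma~\ref{L:tame}.
Away from a compact subset of $N_n$, we have $N_{n+1}=N_n\times\{0\}$.
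Hence $P_{n+1}$ is compact,
and $P_{n+1}\to P_n$ is injective over a neighborhood of $P_n-N_n$.
Over the open set $N_n$ it is the map $N_{n+1}\to N_n$,
to which Lemma~\ref{L:local} applies.
So it is thin.
\end{proof}

\section{Embeddings of Berkovich spaces}\label{S:embeddings}

Fix $p$, $N$, $P$ as in Proposition~\ref{P:structure}, and triangulate $P$.
By the collar and the Vietoris--Begle theorem,
$H^*(P)\simeq H^*(N)\simeq H^*(V^{\an})$, for any coefficients.
Propositions \ref{P:limit} and~\ref{P:structure} give the following.

\begin{corollary}\label{C:P suffices}
If $P$ has a PL embedding in a PL $2d$-manifold $M$,
then $V^{\an}$ embeds in $M$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
Choose a generic map $P\to\Sph^{2d}$.
A small ball about a double point meets the image in two transverse $d$-disks.
The same is true of a small ball about the common point of the two factor
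spheres in $\Sph^d\times\Sph^d$.
In the complement of the second ball, what remains of the factor spheres is a
pair of disjoint $d$-disks.
Replace the first ball and its disks by this complement and its disks.
Doing so at each double point gives a PL embedding of $P$ in a connected sum of
copies of $\Sph^d\times\Sph^d$.
Apply Corollary~\ref{C:P suffices}.
\end{proof}

Let $C\subseteq P$ be the closure of the union of the $d$-simplices that are not
removable in $P$.

\begin{lemma}\label{L:lift}
We have $C\subseteq N$, and $p$ has a continuous section $s\colon C\to V^{\an}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:negligible}, $C$ misses every negligible open subset of $P$.
The collar is one, by Lemma~\ref{L:section} for
$\partial N\times[0,1]\to\partial N$.
So $C\subseteq N$.
Likewise, if $B$, $T$, $\pi$ are as in Lemma~\ref{L:local} with $p'=p$,
then $C\cap B\subseteq p(T)$.
Thus $(p|_T)^{-1}$ gives a continuous section $s_B$ over $C\cap B$.

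We claim that two such sections $s_B$ and $s_{B'}$ agree where both are defined.
By density, it suffices to check this at the center $b$ of a closed $d$-ball
$D\subseteq C\cap B\cap B'$.
On $D$ we have $\pi\circ s_{B'}=s_B$, because $\pi$ is constant on the fibers
of $p$.
The homotopy $h_\tau$ moves $s_{B'}(D)$ to $s_B(D)$ within the fibers of $\pi$,
so the boundary never passes through $s_{B'}(b)$.
By Lemma~\ref{L:stable}, $s_{B'}(b)\in s_B(D)$.
Applying $p$ shows that $s_{B'}(b)=s_B(b)$.
\end{proof}

Define $\Delta\colonequals s(C)$, with the triangulation of $C$.

Recall that for a finite complex $L$ of dimension $d$, the deleted product
$\widetilde{L}\subseteq L\times L$ is the union of the products of two disjoint
closed simplices.
Let $L^*$ be its quotient by the exchange of factors.
The \defi{van Kampen obstruction} of $L$ is the pullback to $H^{2d}(L^*)$ of the
generator of $H^{2d}(\R\PP^\infty)\simeq\Z/2$
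under the map classifying $\widetilde{L}\to L^*$.
It vanishes if $L$ embeds in $\R^{2d}$.
Conversely, if it vanishes and $d\ge3$, then $L$ has a PL embedding in $\R^{2d}$
\cite{vK33,Sha57,Wu65}.

\begin{proof}[Proof of Theorem~\ref{T:core}]
(a) The map $H^d(P,C)\to H^d(P)$ is zero by the definition of $C$,
so $H^d(V^{\an})\to H^d(\Delta)$ is an isomorphism.
Now let $S$ be a closed set not containing $\Delta$.
Then $s(\sigma)\not\subseteq S$ for some $d$-simplex $\sigma$ of $C$.
Let $O\colonequals p^{-1}(\sigma)-S$.
By~\eqref{E:surjective}, the composition
\[
	H^d_c(O)\to H^d_c(p^{-1}(\sigma))\stackrel{s^*}\to H^d_c(\sigma)
\]
is surjective.
Here $s^*$ is inverse to the Vietoris--Begle isomorphism $p^*$.
So the nonzero class $p^*\sigma^*\in H^d(V^{\an})$ comes from $H^d_c(O)$,
and therefore it vanishes on $S$.
This proves the characterization of $\Delta$.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) are clear.
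If (iii) holds, then $C$ has a PL embedding in $\R^{2d}$,
which extends to a generic map on $P$.
Apply Lemma~\ref{L:remove} with $E=C$, $Y_1=P$, and $\Omega_1=\R^{2d}$,
and then Corollary~\ref{C:P suffices}.

(b) As in the proof of Lemma~\ref{L:negligible},
no edge is adjacent to exactly one triangle of $C$.
Collapsing the removable triangles in order retracts $P$ onto the union of $C$
and a graph.
Hence a PL embedding of $C$ in a connected $M$ extends to a map $P\to M$,
which we may take to be generic.
Conclude as in~(a), with $\Omega_1=M$.
\end{proof}

For $d\ge3$, Theorem~\ref{T:main}(c) is contained in the next statement.
Its analogue for polyhedra with cyclic top cohomology is classical;
see the introduction of~\cite{Kra91}.

\begin{corollary}\label{C:mod 2}
If $d\ge3$ and $H^d(V^{\an},\Z/2)$ has dimension at most $1$,
then $V^{\an}$ embeds in $\R^{2d}$.
\end{corollary}

\begin{proof}
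We may assume that $\Delta\ne\emptyset$.
Let $A\colonequals H^d(\Delta)$.
Then $A/2A\simeq H^d(V^{\an},\Z/2)$ is generated by a single $\sigma^*$.
In top degree, restriction and transfer give surjections
\[
	A\otimes A=H^{2d}(\Delta\times\Delta)\to H^{2d}(\widetilde\Delta)
	\to H^{2d}(\Delta^*),
\]
and the first kills $\sigma^*\otimes\sigma^*$.
So the finitely generated group $H^{2d}(\Delta^*)$ is $2$-divisible,
and hence has odd order.
The van Kampen obstruction is killed by $2$, so it vanishes.
\end{proof}

\section{Lower bounds}\label{S:lower bounds}

Let $J_n$ be the join of $n$ three-point sets.
The cone over $J_d$ is homeomorphic to a product of $d$ tripods.
This cone does not embed in $\R^{2d-1}$, and $J_{d+1}$ does not embed in $\R^{2d}$.
Indeed, their deleted joins are antipodal spheres of dimensions $2d$ and $2d+1$,
so the Borsuk--Ulam theorem applies \cite[Chapter~5]{Mat03}.

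\begin{proof}[Proof of Theorem~\ref{T:main}(b)]
Every neighborhood of the apex of a cone contains a copy of the cone.
So it suffices to embed a product of $d$ tripods in $V^{\an}$.
Passing to the completed perfect closure of $K$, and then to the reduced scheme,
does not change the topological space.
Thus we may assume that $K$ is perfect and, after shrinking $V$,
that $V$ is smooth, affine, and irreducible.

Suppose that the absolute value is nontrivial.
A closed point of $V$ with residue field $K'$ has a neighborhood in $V^{\an}$
isomorphic to an open polydisk over $K'$.
In each factor, choose a tripod whose points are the supremum seminorms of
closed disks with centers in $K'$.
Sending a $d$-tuple of such disks to the supremum seminorm of their product
embeds the product of the tripods.

Suppose that the absolute value is trivial.
Replacing $K$ by its algebraic closure in $\OO(V)$,
we may assume that $V$ is geometrically irreducible.
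We claim that there are $g_1,\dots,g_{3d}\in\OO(V)$,
and a closed point $v_J$ for each set $J$ of $d$ indices, such that
\begin{enumerate}[\upshape (i)]
\item for $\#I<d$, the common zero locus $V_I$ of $(g_i)_{i\in I}$ is
geometrically irreducible;
\item $(g_i)_{i\in J}$ is a regular system of parameters at $v_J$,
and the other $g_i$ are nonzero at $v_J$.
\end{enumerate}
If $K$ is infinite, general polynomials of degree~$1$ in the coordinates work,
by Bertini's theorems.
If $K$ is finite, first choose distinct points $v_J$,
and $1$-jets at them satisfying~(ii).
Then choose the $g_i$ in turn.
Polynomials with the prescribed jets have positive density,
while those cutting a geometrically irreducible subscheme of dimension at
least~$2$ in a geometrically irreducible subscheme have density~$1$
\cite[Theorem~1.1]{CP16}.
This proves the claim.

For $w\in[0,1]^{3d}$ with support $I\subseteq J$,
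let $\eta_w\in V^{\an}$ be given by the monomial valuation at $v_J$ in which
$g_i$ has weight $w_i$.
If $I\ne J$, this is the monomial valuation in $(g_i)_{i\in I}$ at the generic
point of $V_I$, so it does not depend on $J$.
The map $w\mapsto\eta_w$ is continuous,
and it is injective because $|g_i(\eta_w)|=\exp(-w_i)$.
Divide the indices into $d$ triples.
The $w$ with at most one nonzero entry in each triple form a product
of $d$ tripods.
\end{proof}

\begin{proposition}\label{P:sharp}
If $K$ is nontrivially valued, there is a smooth hypersurface
$V\subseteq(\PP^1_K)^{d+1}$ with $e(V)=2d+1$.
\end{proposition}

\begin{proof}
Fix $\varpi\in K$ with $0<|\varpi|<1$.
Let $V$ be defined by
\[
	\prod_{i=0}^d x_iy_i(x_i-y_i)=\varpi G,
\]
where $G$ is a form of multidegree $(3,\dots,3)$ over the valuation ring that
reduces to $\prod(x_i^3-x_i^2y_i+y_i^3)$.
Such equations are Zariski dense among all forms of this multidegree,
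so by Bertini's theorem we may choose $G$ with $V$ smooth.
Where $G$ is invertible, the equation defines a strictly semistable formal scheme.
Its special fiber has components $(x_i:y_i)=c$ for $c\in\{0,1,\infty\}$.
The reduction of $G$ is nonzero on $\{0,1,\infty\}^{d+1}$,
so any set of components with distinct indices $i$ has nonempty irreducible
intersection.
The dual complex is therefore $J_{d+1}$.
It embeds in the generic fiber \cite[Section~5]{Ber99},
which is a subspace of $V^{\an}$.
\end{proof}

\section{Berkovich surfaces}\label{S:surfaces}

In this section $d=2$.
The first argument is the known application of Freedman's work to acyclic
$2$-complexes; see Kranjc~\cite{Kra88}.

\begin{proof}[Proof of Theorem~\ref{T:main}(c) for $d=2$]
By Theorem~\ref{T:core}(b), we may assume that $\Delta\ne\emptyset$.
Since $H^2(P)=0$, we have $H^2(\Delta)=0$,
so $H_2(\Delta)=0$ and $H_1(\Delta)$ is free.
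Add edges to make $\Delta$ connected, and attach disks along a basis of $H_1$.
This gives an acyclic $2$-complex $L$.
As in the proof of Theorem~\ref{T:main}(a),
$L$ has a PL embedding in an orientable $4$-manifold.
Let $R$ be a regular neighborhood of $L$.
Then $\partial R$ is a homology $3$-sphere,
and $\pi_1(\partial R)\to\pi_1(R)$ is surjective because loops can be pushed
off $L$.

By \cite{Fre82}, every homology $3$-sphere bounds a compact contractible
topological $4$-manifold, and every homotopy $4$-sphere is homeomorphic
to $\Sph^4$.
Gluing such a contractible manifold to $R$ gives a simply connected homology
$4$-sphere, and hence $\Sph^4$.
So the interior of $R$ embeds in $\R^4$.
By Theorem~\ref{T:core}(b), $V^{\an}$ embeds in the interior of $R$.
\end{proof}

To apply Theorem~\ref{T:core}(b) in other cases, one needs to locate the core.
A homotopy $(\Phi_t)_{t\in[0,1]}$ starting at the identity is \defi{free} if
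$\Phi_s\circ\Phi_t=\Phi_{\max(s,t)}$ for all $s,t$.
The next proposition is modeled on Isbell's theorem that freely contractible
$2$-polyhedra are collapsible~\cite{Isb64}.

\begin{proposition}\label{P:free}
If $(\Phi_t)$ is a free homotopy of $V^{\an}$,
then $\Delta\subseteq\Phi_1(V^{\an})$.
\end{proposition}

\begin{proof}
The image $X_t$ of $\Phi_t$ is its fixed set,
and it is fixed by $\Phi_s$ for $s\le t$.
Let $t_0$ be the largest $t$ with $\Delta\subseteq X_t$, and suppose that $t_0<1$.
Call a subset of $\Delta$ \defi{persistent} if it lies in $X_t$ for some $t>t_0$.
Finite unions of persistent sets are persistent.
Lemma~\ref{L:stable}, applied to $(\Phi_s)_{s\in[t_0,t]}$ with $t$ near $t_0$,
shows that for a closed disk $D\subseteq\Delta$,
\begin{enumerate}[\upshape (i)]
\item every compact subset of $D-\partial D$ is persistent;
\item if $\partial D$ is persistent, so is $D$.
\end{enumerate}
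Each edge lies in two or more triangles, so by~(i),
every compact subset of $\Delta$ containing no vertex is persistent.
Let $v$ be a vertex.
By~(i), the half-size cone from $v$ over a cycle in its link is persistent.
The link has no vertex of degree $0$ or $1$,
so each of its remaining edges lies on a simple path whose endpoints lie on cycles.
The half-size cone over this path is a disk with persistent boundary,
so it is persistent by~(ii).
Hence $\Delta$ is persistent, contrary to the choice of $t_0$.
\end{proof}

\begin{corollary}
Let $V$ be a proper surface with a proper strictly semistable model,
whose special fiber has dual complex $S$.
If $S$ has a PL embedding in $\R^4$, for instance if $S$ is a $2$-manifold,
then $e(V)=4$.
If $S$ has no embedding in $\R^4$, then $e(V)=5$.
\end{corollary}

\begin{proof}
By \cite[Theorem~5.2]{Ber99}, there is a free homotopy with $\Phi_1(V^{\an})=S$.
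This gives the second statement, and also $\Delta\subseteq S$.
Each point of $\Delta$ other than a vertex is interior to a disk in $\Delta$.
So by invariance of domain, $\Delta$ contains each open triangle of $S$ that it
meets.
Being of pure dimension~$2$, it is a subcomplex of $S$.
Homeomorphic $2$-complexes are PL homeomorphic \cite{Bro69},
so Theorem~\ref{T:core}(b) applies.
\end{proof}

\begin{warning}\label{W:FKT}
The implication (iii)$\Rightarrow$(i) of Theorem~\ref{T:core}(a) is false for $d=2$.
Freedman, Krushkal, and Teichner \cite{FKT94} found a $2$-complex $L$ with
vanishing van Kampen obstruction and no embedding in $\R^4$.
Number its vertices $0,\dots,n$, and let $V\subseteq\PP^n_K$ be the union of the
coordinate subspaces corresponding to its simplices.
The toric deformation retraction \cite[Section~6.1]{Ber90} is a free homotopy of
$V^{\an}$ with final image $L$.
So $e(V)=5$, although $\Delta\subseteq L$ has vanishing obstruction.
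\end{warning}

\end{document}
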